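\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{The geometric dimension \\ of Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathcal A}
\newcommand \cL {\mathcal L}
\newcommand \cN {\mathcal N}
\newcommand \cO {\mathcal O}
\newcommand \C {\mathbb C}
\newcommand \PP {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Db {D^b}
\newcommand \prim {\mathrm{prim}}
\DeclareMathOperator \gdim {gdim}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \End {End}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Sym {Sym}
\DeclareMathOperator \ch {ch}
\DeclareMathOperator \td {td}
\DeclareMathOperator \tr {tr}
\DeclareMathOperator \Res {Res}

\newtheorem {thm} {Theorem}
\newtheorem {introcor} [thm] {Corollary}
\newtheorem {prop} {Proposition}
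\numberwithin {prop} {section}
\newtheorem {lem} [prop] {Lemma}
\newtheorem* {againCI} {Theorem \ref{ci_thm}}
\newtheorem* {againCY} {Theorem \ref{cy_thm}}
\newtheorem* {againKthree} {Theorem \ref{k3_thm}}
\theoremstyle{definition}
\newtheorem {defn} {Definition}

\begin{document}
\maketitle

\begin{abstract}
The geometric dimension of a semi-orthogonal component is the least dimension of a smooth projective variety whose derived category contains it. We show that if a smooth Fano complete intersection of dimension $n \ge 3$ has an equation of degree greater than its index, then its Kuznetsov component has geometric dimension $n$. For all smooth Fano complete intersections of dimension at least 3, we show that the geometric dimension of this component is at least its upper Serre dimension, as Kuznetsov and Perry expected. We also determine the geometric dimension for every smooth Fano hypersurface of degree at least $n/2+1$. The only ones where it is less than $n$ are the cubic 4-folds associated to a K3 surface with a Brauer class of order 1 or 2.
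\end{abstract}

\section*{Introduction}

Let $X \subset \PP^{N-1}$ be a smooth complex Fano complete intersection of dimension $n \ge 3$, cut out by equations of degrees $2 \le d_1 \le \dotsb \le d_l$. Write $d = d_l$ for the largest degree and $r = N - \sum d_j$ for the index. The derived category of $X$ has a semi-orthogonal decomposition
\[ \Db(X) = \langle \A_X, \cO_X(1), \dotsc, \cO_X(r) \rangle, \]
whose first term is called the Kuznetsov component, or residual category. Sometimes $\A_X$ comes from a smaller variety. For an odd-dimensional intersection of two quadrics it is the derived category of a curve \cite{bo}, and for some cubic 4-folds it is that of a K3 surface \cite{kuz_cubic}. Kuznetsov \cite[\S3]{kuz_rat} introduced the following invariant to measure this.

\begin{defn}
Let $\A \subset \Db(X)$ be an admissible subcategory. An \emph{embedding} of $\A$ into $\Db(Y)$ is a Fourier--Mukai functor $\Db(X) \to \Db(Y)$ that is fully faithful on $\A$. The \emph{geometric dimension} $\gdim(\A)$ is the least dimension of a smooth projective variety $Y$ for which there is such an embedding.
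\end{defn}

Blowing up an $n$-fold along a smooth center only adds components of geometric dimension at most $n-2$. For this reason Kuznetsov proposed the components of larger geometric dimension as an analogue of the Clemens--Griffiths component of an intermediate Jacobian. Bernardara and Bolognesi's categorical representability \cite{bb} is a closely related notion.

The difficulty is to bound $\gdim$ from below. If $\A = \Db(Z)$ then $\gdim(\A) = \dim(Z)$ by Olander \cite{olander}. If the Hochschild homology group $HH_m(\A)$ is non-zero then $\gdim(\A) \ge m$, which applies in particular to Calabi--Yau categories of dimension $m$ \cite[Thm.~5.4]{kuz_cy}. But on a Fano $n$-fold the latter bound never exceeds $n-2$. Kuznetsov and Perry \cite{kp_serre} computed the upper Serre dimension of $\A_X$ to be $n - 2r/d$, and suggested that it should be a lower bound as well. This would give $\gdim(\A_X) > n-2$ whenever $d > r$. We prove more.

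\begin{thm} \label{ci_thm}
Let $X$ be a smooth Fano complete intersection of dimension $n \ge 3$, index $r$, and largest degree $d$.
\begin{enumerate}
\item If $d > r$, then $\gdim(\A_X) = n$.
\item More generally, if $d$ does not divide $r$, and $X$ is not a quadric or an intersection of two quadrics, then
\[ \gdim(\A_X) \ge n - 2 \lfloor r/d \rfloor. \]
\end{enumerate}
\end{thm}

\begin{introcor} \label{serre_cor}
Every smooth Fano complete intersection of dimension $n \ge 3$ satisfies $\gdim(\A_X) \ge n - 2r/d$.
\end{introcor}

\noindent No genericity is assumed. Theorem \ref{ci_thm} is strictly stronger than the corollary whenever the fractional part of $r/d$ is at least $1/2$. For example, the Kuznetsov components of cubic 3-folds, quartic 4-folds, and cubic 6-folds have Serre dimensions $5/3$, $3$, and $8/3$. Yet the first never embeds into the derived category of a surface, and the other two never embed into that of a 3-fold.

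\subsection*{Calabi--Yau components}

If $X$ is a hypersurface and $d$ divides $r$, then $n+2 = kd$ for some $k$, and $\A_X$ is a Calabi--Yau category of dimension $k(d-2)$ \cite{kuz_cy}. Here a different argument applies when $k$ is even.

\begin{thm} \label{cy_thm}
Let $X$ be a smooth hypersurface of degree $d \ge 3$ and dimension $n = kd-2$, with $k \ge 2$ even. If $X$ is not a cubic 4-fold, then
\[ \gdim(\A_X) \ge k(d-2) + 2. \]
\end{thm}

\noindent Taking $k=2$ and combining this with Theorem \ref{ci_thm}(a), we get $\gdim(\A_X) = n$ for every smooth Fano hypersurface of dimension $n \ge 3$ and degree $d \ge n/2+1$, apart from cubic 4-folds. In that remaining case the answer varies with $X$, and we determine it too. The proof applies equally to the K3 categories of Gushel--Mukai 4-folds \cite{kp_gm}.

\begin{thm} \label{k3_thm}
Let $X$ be a smooth cubic 4-fold or Gushel--Mukai 4-fold.
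\begin{enumerate}
\item $\gdim(\A_X) \ge 2$, with equality if and only if $\A_X \simeq \Db(S)$ for a K3 surface $S$.
\item $\gdim(\A_X) \le 3$ if and only if $\A_X \simeq \Db(S,\alpha)$ for a K3 surface $S$ and a class $\alpha \in \Br(S)$ with $2\alpha = 0$.
\item In all other cases $\gdim(\A_X) = 4$.
\end{enumerate}
\end{thm}

\noindent Thus by \cite[\S4]{kuz_cubic}, a very general cubic containing a plane has $\gdim(\A_X) = 3$.

We do not determine the exact value of $\gdim(\A_X)$ when $d < r$. For the Calabi--Yau components with $k$ odd, such as that of a cubic 7-fold, we do not improve on the Hochschild bound. Nor do we deduce any irrationality statement, since semi-orthogonal decompositions lack the Jordan--H\"older property \cite{bbs}.

\subsection*{Holomorphic forms and Hochschild cohomology}

All three proofs begin the same way. Suppose that $\A_X$ embeds into $\Db(Y)$, that $\sigma \in HH_m(\A_X)$ is a non-zero class with $m \ge 1$, and that $\dim(Y) \le m+1$. Then $\sigma$ gives rise to a non-zero holomorphic $m$-form on $Y$. The conjugate form lies in $H^m(\cO_Y)$, so it restricts to a class $\xi \in HH^m(\A_X)$. Computing on $Y$, we find that $\xi \cap \sigma$ is non-zero, and isotropic if $m \ge 2$. Computing on $X$, we find either that no such class exists, or that it leads to a twisted K3 surface.

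Kawatani and Okawa \cite{ko} used canonical forms and $\operatorname{Pic}^0(Y)$ to constrain admissible subcategories of $\Db(Y)$, and our use of $H^m(\cO_Y)$ is a higher-degree relative of the latter. The action of $HH^*(\A_X)$ on $HH_*(\A_X)$ was used by Addington and Thomas \cite{at} to deform equivalences, and by Huybrechts and Rennemo \cite{hr} and Pirozhkov \cite{pirozhkov} to prove Torelli theorems.

\subsection*{Conventions}

Varieties are smooth, projective, connected, and defined over $\C$. Derived categories and their admissible subcategories carry their standard dg enhancements. All functors and equivalences between them are dg functors, which is the same as being of Fourier--Mukai type \cite{toen}.

\section{General Results}

\subsection{The cohomology of an admissible subcategory} \label{cohomology_sec}

For a variety $Y$, the Hochschild--Kostant--Rosenberg isomorphism followed by multiplication with $\sqrt{\td_Y}$ gives an identification
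\begin{equation} \label{hkr}
HH_j(Y) = \bigoplus_{p-q=j} H^{p,q}(Y),
\end{equation}
and hence $HH_*(Y) = H^*(Y,\C)$. Write $v(E) = \ch(E)\sqrt{\td_Y}$ for the Mukai vector. Under \eqref{hkr}, the map $\Phi_*$ induced by a Fourier--Mukai functor $\Phi$ is the correspondence given by the Mukai vector of its kernel \cite[Thm.~1.2]{ms}, \cite{ramadoss}. In particular it is defined over $\Q$, so it commutes with complex conjugation.

The Mukai pairing is
\[ \langle a, b \rangle = \int_Y a^\vee \cup b \cup e^{c_1(Y)/2}, \]
where $a^\vee = (\sqrt{-1})^t\, a$ for $a \in H^t(Y,\C)$. It satisfies $\langle v(E), v(F) \rangle = \chi(E,F)$. If $\Psi$ is right adjoint to $\Phi$, then $\langle \Phi_* a, b \rangle = \langle a, \Psi_* b \rangle$; see \cite{caldararu} or \cite[proof of Prop.~5.44]{huybrechts}. We call a class $a$ \emph{isotropic} if $\langle \bar a, a \rangle = 0$. By the Hodge--Riemann relations, a non-zero primitive class of type $(p,q)$ in the middle cohomology is never isotropic.

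Let $\A \subset \Db(X)$ be admissible, and let $L\colon \Db(X) \to \A$ be the left adjoint to the inclusion. Then $HH_*(\A)$ is a direct summand of $HH_*(X)$, namely the image of $L_*$ \cite{kuz_hh}. Thus it inherits a rational structure and a pairing.

\begin{lem} \label{isometry}
If $\Phi$ is an embedding of $\A$ into $\Db(Y)$, then $\Phi_*\colon HH_*(\A) \to HH_*(Y)$ is injective and preserves the grading, the rational structure, and the Mukai pairing. In particular, if $HH_m(\A) \ne 0$ then $\gdim(\A) \ge m$.
\end{lem}
\begin{proof}
Replace $\Phi$ with $\Phi \circ L$, which does not change it on $\A$. Then its right adjoint $\Psi$ takes values in $\A$, and $\Psi \circ \Phi$ is the identity on $\A$. So $\Psi_* \Phi_* = 1$ on $HH_*(\A)$, and for $a, b \in HH_*(\A)$ we have
\[ \langle \Phi_* a, \Phi_* b \rangle = \langle a, \Psi_* \Phi_* b \rangle = \langle a, b \rangle. \]
The last claim follows from \eqref{hkr}.
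\end{proof}

\subsection{Cap products and traces} \label{cap_sec}

The Hochschild cohomology of a dg category is a graded-commutative ring, which acts on Hochschild homology by cap products
\[ HH^m \otimes HH_j \to HH_{j-m}. \]
For a variety $Y$, Calaque, Rossi, and Van den Bergh \cite{crvdb} proved that there is an isomorphism $HH^m(Y) \cong \bigoplus_{p+q=m} H^q(\Lambda^p T_Y)$ under which the action on \eqref{hkr} becomes contraction. We need only two cases: $H^m(\cO_Y) = H^{0,m}(Y)$ acts by cup product, and $H^1(T_Y)$ acts by the infinitesimal variation of Hodge structure.

Hochschild cochains restrict to a full dg subcategory, while the Hochschild chains of the subcategory form a subcomplex. So an embedding $\Phi$ of $\A$ into $\Db(Y)$ gives a restriction map $\Phi^*\colon HH^*(Y) \to HH^*(\A)$, and the formula for the cap product shows that
\begin{equation} \label{projection}
\Phi_*(\Phi^*\eta \cap a) = \eta \cap \Phi_* a.
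\end{equation}
Compare \cite[\S6]{at}.

We also need Hochschild homology with coefficients in a line bundle $M$ on $X$, that is, in the bimodule $\RHom(-,\,- \otimes M)$. We have
\[ HH_j(X,M) = \bigoplus_{p-q=j} H^q(\Omega^p_X \otimes M), \]
naturally in $M$. The chains of length zero give trace maps
\[ \tr_E\colon \Ext^m(E, E \otimes M) \to HH_{-m}(X,M), \]
also natural in $M$. The chains of length one show that
\begin{equation} \label{cyclic}
\tr_E(\beta \circ \gamma) = \pm \tr_G((\gamma \otimes 1_M) \circ \beta)
\end{equation}
for $\gamma \in \Ext^m(E,G)$ and $\beta \in \Hom(G, E \otimes M)$. For $M = \cO_X$ we have $\tr_E(1) = v(E)$. If $E \in \A$ and $\xi \in HH^m(\A)$, then
\begin{equation} \label{cap_trace}
\xi \cap v(E) = \tr_E(\xi_E),
\end{equation}
where $\xi_E \in \Ext^m(E,E)$ is the value of $\xi$ on $E$.

\subsection{Embeddings into varieties of small dimension}

\begin{prop} \label{key}
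Let $m \ge 1$, and let $\sigma \in HH_m(\A)$ be a class that is not isotropic. Suppose that $\Phi$ is an embedding of $\A$ into $\Db(Y)$ with $\dim(Y) \le m+1$, and write
\[ \Phi_* \sigma = \sigma_0 + \sigma_1 \in H^{m,0}(Y) \oplus H^{m+1,1}(Y). \]
Then $\sigma_0 \ne 0$, and the class $\xi = \Phi^* \bar\sigma_0 \in HH^m(\A)$ has the following properties.
\begin{enumerate}
\item $\xi \cap \sigma \ne 0$.
\item If $a \in HH_j(\A)$ with $j \ge 2$, then $\xi \cap a$ is isotropic.
\item If $a \in HH_0(\A)$, then $\langle \xi \cap a, \sigma \rangle = (\sqrt{-1})^m \langle a, \xi \cap \sigma \rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
The product of two classes in $H^{\ge m+2}(Y,\C)$ has degree greater than $2\dim(Y)$, so every class in $H^{\ge m+2}(Y,\C)$ is isotropic. By Lemma \ref{isometry}, $\Phi_* \sigma$ is not isotropic, so $\sigma_0 \ne 0$. By \eqref{projection}, for every $a \in HH_*(\A)$ we have
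\[ \Phi_*(\xi \cap a) = \bar\sigma_0 \cup \Phi_* a. \]

(a) The component of $\Phi_*(\xi \cap \sigma)$ in degree $2m$ is $\bar\sigma_0 \cup \sigma_0$. Its integral against the appropriate power of a K\"ahler class is a non-zero multiple of the squared $L^2$ norm of $\sigma_0$.

(b) We have $\Phi_* a \in H^{\ge j}(Y,\C)$, so $\bar\sigma_0 \cup \Phi_* a \in H^{\ge m+2}(Y,\C)$.

(c) The class $\Phi_* a$ has even degree, so
\[ (\bar\sigma_0 \cup \Phi_* a)^\vee = (\sqrt{-1})^m\, (\Phi_* a)^\vee \cup \bar\sigma_0. \]
Now use the definition of the pairing on $Y$ and Lemma \ref{isometry}.
\end{proof}

\section{Complete intersections} \label{ci_sec}

In this section $X \subset \PP^{N-1}$ is as in the introduction, with equations $f_1, \dotsc, f_l$ and hyperplane class $h$. Let $\C[h] \subset H^*(X,\C)$ be the subring generated by $h$. It contains the Chern classes of $X$, and is spanned by the vectors $v(\cO_X(j))$ with $j \ge 1$. The Lefschetz theorems give a decomposition
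\[ H^*(X,\C) = \C[h] \oplus H^n_\prim(X), \]
in which $H^n_\prim(X)$ is the orthogonal to $\C[h]$ under the Mukai pairing.

The functors $\RHom(\cO_X(j),-)$ with $1 \le j \le r$ kill $\A_X$, and $HH_*(\A_X)$ has codimension $r$ in $HH_*(X)$. Therefore
\begin{equation} \label{HH_of_A}
HH_*(\A_X) = \{\, a : \langle v(\cO_X(j)), a \rangle = 0 \text{ for } 1 \le j \le r \,\}.
\end{equation}
In particular it contains $H^n_\prim(X)$.

\subsection{Classes divisible by a linear form}

Assume that $X$ is not a quadric or an intersection of two quadrics, and set
\[ c = \lceil r/d \rceil, \qquad m = n - 2c. \]
Then $m \ge 1$. Indeed, if $d \ge 3$ then $r \le n+2-d$, so $c \le (n+1)/3 < n/2$. If $d=2$ then $l \ge 3$ and $r = n+1-l$, so $2c \le r+1 \le n-1$.

\begin{lem} \label{divisible}
There is a non-zero class $\sigma \in H^{n-c,c}_\prim(X)$. If $d$ does not divide $r$, we can choose it of the form $\sigma = x \tau$, where $x$ is a linear form and $\tau \in H^c(\Omega^{n-c}_X(-1))$.
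\end{lem}
\begin{proof}
We recall the standard description of primitive cohomology by polynomials. Let $V = \C^N$ and $\cN = \bigoplus \cO_X(d_j)$, and let $\tilde T$ be the kernel of the Jacobian matrix $V \otimes \cO_X(1) \to \cN$, which is surjective because $X$ is smooth. We have an exact sequence
\begin{multline*}
0 \to \Lambda^c \tilde T \to \Lambda^c V \otimes \cO_X(c) \to \dotsb \\
\to V \otimes (\Sym^{c-1} \cN)(1) \to \Sym^c \cN \to 0.
\end{multline*}
Twist it by $\omega_X = \cO_X(-r)$. All terms but the first have cohomology only in degrees 0 and $n$, and $0 < c < n$, so we get an exact sequence
\begin{multline*}
V \otimes H^0((\Sym^{c-1} \cN)(1-r)) \to H^0((\Sym^c \cN)(-r)) \\
\xrightarrow{\ \delta\ } H^c(\Lambda^c \tilde T \otimes \omega_X) \to 0.
\end{multline*}

Next, the Euler sequence $0 \to \cO_X \to \tilde T \to T_X \to 0$ gives
\[ 0 \to \Omega_X^{n-c+1} \to \Lambda^c \tilde T \otimes \omega_X \to \Omega_X^{n-c} \to 0, \]
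whose connecting maps are non-zero multiples of cup product with $h$. The map $H^{c-1}(\Omega_X^{n-c}) \to H^c(\Omega_X^{n-c+1})$ is an isomorphism by the hard Lefschetz theorem, so the target of $\delta$ is identified with $H^{n-c,c}_\prim(X)$. Thus $\delta$ is induced by a morphism $(\Sym^c \cN)(-r) \to \Omega_X^{n-c}[c]$ in $\Db(X)$. It therefore takes a section that is divisible by a linear form $x$ to a class of the form $x\tau$.

Let $f$ be a non-zero linear combination of the equations of degree $d$. If $d=2$, choose $f$ to be a singular quadric, which is possible because $l \ge 2$. This combination defines a split surjection $\cN \to \cO_X(d)$, and hence a split surjection
\[ (\Sym^c \cN)(-r) \to \cO_X(e), \qquad e = cd - r, \qquad 0 \le e \le d-1. \]
It takes $\ker \delta$ into the subspace $J \subset H^0(\cO_X(e))$ spanned by multiples of the partial derivatives of $f$.

We claim that $J$ is a proper subspace. If $e < d-1$, then $J = 0$. If $e = d-1 \ge 2$, then $\dim J \le N = h^0(\cO_X(1)) < h^0(\cO_X(e))$. If $e = d-1 = 1$, then $\dim J < N$ because $f$ is singular.

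So there is a monomial of degree $e$ that does not lie in $J$. Its image $s$ under the splitting has $\delta(s) \ne 0$. If $d$ does not divide $r$ then $e > 0$, so $s$ is divisible by a linear form.
\end{proof}

\subsection{Objects killed by linear forms}

Let $\cL = \langle \cO_X(1), \dotsc, \cO_X(r) \rangle$. Every $F \in \Db(X)$ sits in an exact triangle
\[ G \to F \to L(F) \]
with $G \in \cL$ and $L(F) \in \A_X$, and for $A \in \A_X$ we have $\Hom(L(F),A) = \Hom(F,A)$. Define objects of $\A_X$ by
\[ E_0 = L(\cO_X), \qquad E_{k+1} = L(E_k(1)). \]
In other words, we apply Kuznetsov's rotation functor \cite{kuz_cy} repeatedly.\footnote{For a hypersurface, Orlov \cite{orlov} identifies $\A_X$ with a category of graded matrix factorizations. The $E_k$ play the role of the twists of the residue field, which are killed by linear forms. We will not need this description.}

\begin{lem} \label{objects} \
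\begin{enumerate}
\item The vectors $v(E_k)$ and $v(\cO_X(1)), \dotsc, v(\cO_X(r))$ span $\C[h]$.
\item For every $k$ and every linear form $x$, the map $x\colon E_k \to E_k(1)$ factors through an object of $\cL$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) In $K_0(X)$ we have $[E_0] = [\cO_X] - \sum_{j=1}^r a_j [\cO_X(j)]$ for some integers $a_j$. Applying $\chi(\cO_X(r),-)$ gives $a_r = \chi(\omega_X) = \pm 1$. By induction, for $k \ge 1$ the class $[E_k]$ is $\pm[\cO_X(r+k)]$ plus a combination of the $[\cO_X(j)]$ with $1 \le j < r+k$. So the span contains $v(\cO_X(j))$ for all $j \ge 1$.

(b) It is enough to show that the composition
\[ y_k\colon E_k \xrightarrow{x} E_k(1) \to E_{k+1} \]
is zero. We use the fact that multiplication by $x$ commutes with all morphisms in $\Db(X)$.

The vanishing of $y_0$ can be checked after precomposing with $\cO_X \to E_0$. The result is
\[ \cO_X \xrightarrow{x} \cO_X(1) \to E_0(1) \to E_1, \]
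which is zero because $\Hom(\cO_X(1), E_1) = 0$.

Similarly, the vanishing of $y_{k+1}$ can be checked after precomposing with $E_k(1) \to E_{k+1}$. The result is
\[ E_k(1) \xrightarrow{x} E_k(2) \to E_{k+1}(1) \to E_{k+2}. \]
The first two arrows compose to $y_k(1)$, which is zero by induction.
\end{proof}

The next statement applies to all of $HH^m(\A_X)$, so we never have to compute that group.

\begin{prop} \label{killed}
Let $m > 0$ and $\xi \in HH^m(\A_X)$. Then for every $k$ and every linear form $x$, the class $\xi \cap v(E_k)$ lies in the kernel of
\[ x\colon HH_{-m}(X) \to HH_{-m}(X, \cO_X(1)). \]
\end{prop}
\begin{proof}
Write $E = E_k$, and use Lemma \ref{objects}(b) to factor $x$ as
\[ E \xrightarrow{\gamma} G \xrightarrow{\beta} E(1) \]
with $G \in \cL$. By \eqref{cap_trace} and \eqref{cyclic} we have
\[ x \cdot (\xi \cap v(E)) = \tr_E(\beta \circ \gamma \circ \xi_E) = \pm \tr_G\bigl((\gamma \circ \xi_E)(1) \circ \beta\bigr). \]
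The right-hand side comes from $HH_{-m}(\cL, \cO_X(1))$, the Hochschild homology of $\cL$ with coefficients in the restriction of the bimodule $\RHom(-,-(1))$.

The category $\cL$ is generated by $T = \cO_X(1) \oplus \dotsb \oplus \cO_X(r)$. Since $H^{>0}(\cO_X(t)) = 0$ for $t > -r$, both $\RHom(T,T)$ and $\RHom(T,T(1))$ are concentrated in degree zero. By Morita invariance,
\[ HH_{-m}(\cL, \cO_X(1)) = HH_{-m}\bigl(\End(T),\, \Hom(T,T(1))\bigr). \]
This vanishes, because an ordinary algebra with coefficients in an ordinary bimodule has no Hochschild homology in negative degrees.
\end{proof}

\subsection{The lower bound}

\begin{againCI}
Let $X$ be a smooth Fano complete intersection of dimension $n \ge 3$, index $r$, and largest degree $d$.
\begin{enumerate}
\item If $d > r$, then $\gdim(\A_X) = n$.
\item More generally, if $d$ does not divide $r$, and $X$ is not a quadric or an intersection of two quadrics, then
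\[ \gdim(\A_X) \ge n - 2 \lfloor r/d \rfloor. \]
\end{enumerate}
\end{againCI}

\begin{proof}
(b) With $c = \lceil r/d \rceil$ and $m = n-2c \ge 1$ as above, the claim is that $\gdim(\A_X) \ge m+2$. Suppose instead that $\A_X$ embeds into $\Db(Y)$ with $\dim(Y) \le m+1$.

Take $\sigma = x\tau$ from Lemma \ref{divisible}. It lies in $HH_m(\A_X)$ by \eqref{HH_of_A}, and it is not isotropic by the Hodge--Riemann relations. Let $\xi \in HH^m(\A_X)$ be the class given by Proposition \ref{key}, so that
\[ u = \xi \cap \sigma \]
is a non-zero element of $HH_0(\A_X)$.

We argue that $u$ is primitive. The class $a_k = \xi \cap v(E_k)$ lies in $HH_{-m}(X)$, which equals $H^{n-c}(\Omega^c_X)$ because all cohomology of $X$ outside the middle degree is of type $(p,p)$. Proposition \ref{killed} gives $x a_k = 0$ in $H^{n-c}(\Omega_X^c(1))$. Hence
\[ \int_X a_k \cup \sigma = \int_X a_k \cup x\tau = \int_X x a_k \cup \tau = 0, \]
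that is, $\langle a_k, \sigma \rangle = 0$. By Proposition \ref{key}(c) we get $\langle v(E_k), u \rangle = 0$ for all $k$. By \eqref{HH_of_A} we also have $\langle v(\cO_X(j)), u \rangle = 0$ for $1 \le j \le r$. So Lemma \ref{objects}(a) shows that $u$ is orthogonal to $\C[h]$, and thus
\[ u \in H^n_\prim(X) \cap HH_0(X). \]

If $n$ is odd then this space is zero, contradicting $u \ne 0$. If $n$ is even then $u$ is a non-zero primitive class of type $(n/2,n/2)$, so it is not isotropic. But in that case $m$ is even, so $m \ge 2$, and Proposition \ref{key}(b) says that $u$ is isotropic. \medskip

(a) Quadrics and intersections of two quadrics of dimension $n \ge 3$ have $r \ge 2 = d$. So if $d > r$ then (b) applies and gives $\gdim(\A_X) \ge n$. The reverse inequality holds because $\A_X \subset \Db(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{serre_cor}]
For a quadric we have $n - 2r/d = 0$, so there is nothing to prove. For an intersection of two quadrics we have $n - 2r/d = 1$, and $\A_X$ does not embed into the derived category of a point because $\dim HH_*(\A_X) \ge n+1-r = 2$.

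In the other cases, if $d$ does not divide $r$ then we apply Theorem \ref{ci_thm}(b). If $d$ divides $r$, then $HH_{n-2r/d}(\A_X) \ne 0$ by Lemma \ref{divisible}, and we apply Lemma \ref{isometry}.
\end{proof}

\section{Hypersurfaces with Calabi--Yau components}

Now let $X \subset \PP^{N-1}$ be a hypersurface of degree $d$, with $N = n+2 = kd$. The class produced by Lemma \ref{divisible} no longer comes with a linear factor. This time we will show that $u$ lies in $\C[h]$, so we first study the pairing there.

\subsection{The non-primitive classes}

\begin{lem} \label{definite}
If $k$ is even, then $HH_*(\A_X) \cap \C[h]$ contains no non-zero isotropic class.
\end{lem}
\begin{proof}
By \eqref{HH_of_A}, this space has dimension $n+1-r = d-1$. We will write down an orthogonal basis.

For a rational function $g(z)$ that is regular at $z=1$, put
\[ [g] = g(e^{-h}) \sqrt{\td_X} \in \C[h], \]
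so that $v(\cO_X(j)) = [z^{-j}]$. We have
\[ \td_X = \left( \frac{h}{1-e^{-h}} \right)^{N} \frac{1-e^{-dh}}{d \cdot h} \qquad\text{and}\qquad \int_X h^n = d. \]
Substituting $z = e^{-h}$ gives
\[ \langle [f], [g] \rangle = \int_X f(e^h)\, g(e^{-h}) \td_X = -\Res_{z=1} f(z^{-1})\, g(z)\, \frac{1-z^d}{(1-z)^N}\, \frac{\mathrm dz}{z}. \]

For each $d^\text{th}$ root of unity $\zeta \ne 1$, let $w_\zeta = [1/(1-\zeta z)]$. The differential that computes $\langle v(\cO_X(j)), w_\zeta \rangle$ is
\[ \frac{z^{j-1}\,(1-z^d)}{(1-\zeta z)(1-z)^N}\, \mathrm dz. \]
For $1 \le j \le N-d = r$, its only pole on $\PP^1$ is at $z=1$, so the residue there vanishes. Thus $w_\zeta \in HH_*(\A_X)$.

We have $\overline{w_\eta} = w_{\bar\eta}$, so the differential that computes $\langle \overline{w_\eta}, w_\zeta \rangle$ is
\[ \frac{1-z^d}{(z-\bar\eta)(1-\zeta z)(1-z)^N}\, \mathrm dz. \]
If $\eta \ne \zeta$, its only pole is again at $z=1$, so the pairing vanishes. If $\eta = \zeta$, it has one more pole, a simple one at $z = \bar\zeta$, and the residue theorem gives
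\[ \langle \overline{w_\zeta}, w_\zeta \rangle = \frac{d}{(1-\bar\zeta)^N}. \]
Now $(1-\bar\zeta)^2 = -\bar\zeta\, |1-\zeta|^2$, and $d$ divides $N/2$ because $k$ is even. Therefore
\[ \langle \overline{w_\zeta}, w_\zeta \rangle = (-1)^{N/2}\, \frac{d}{|1-\zeta|^N}. \]
The sign does not depend on $\zeta$. So the $d-1$ classes $w_\zeta$ form a basis, and the form $\langle \bar a, a \rangle$ is definite on their span.
\end{proof}

\subsection{The lower bound}

\begin{againCY}
Let $X$ be a smooth hypersurface of degree $d \ge 3$ and dimension $n = kd-2$, with $k \ge 2$ even. If $X$ is not a cubic 4-fold, then
\[ \gdim(\A_X) \ge k(d-2) + 2. \]
\end{againCY}

\begin{proof}
Here $c = k-1$ and $m = n-2c = k(d-2)$. The hypotheses imply that $m$ is even and $m \ge 4$. Suppose that $\A_X$ embeds into $\Db(Y)$ with $\dim(Y) \le m+1$. Take $\sigma \in HH_m(\A_X)$ from Lemma \ref{divisible} and $\xi$ from Proposition \ref{key}. Then $u = \xi \cap \sigma$ is non-zero and isotropic. By Lemma \ref{definite}, we will have a contradiction once we show that $u \in \C[h]$.

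Let $\theta \in H^1(T_X)$, and denote its restriction to $HH^2(\A_X)$ by the same letter. Since $HH^*(\A_X)$ is graded-commutative,
\[ \theta \cap u = \xi \cap (\theta \cap \sigma). \]
We have $\theta \cap \sigma \in HH_{m-2}(\A_X)$ and $m-2 \ge 2$, so $\theta \cap u$ is isotropic by Proposition \ref{key}(b). But it lies in $HH_{-2}(X) = H^{n/2-1,\,n/2+1}_\prim(X)$, so it is zero.

Write $u = u' + u''$ with $u' \in \C[h]$ and $u''$ primitive. Contraction with $\theta$ is a derivation, and it kills $h$ because $H^{0,2}(X) = 0$. So it kills $u'$, and hence also $u''$.

Let $R$ be the Jacobian ring of $X$. Griffiths' residue isomorphisms
\[ H^{n-q,q}_\prim(X) \cong R_{(q+1)d-N} \]
identify contraction by the image of $R_d \to H^1(T_X)$ with multiplication, up to non-zero constants \cite[Ch.~6]{voisin}. Thus $u''$ corresponds to an element of $R_{md/2}$ that is killed by $R_d$. Since $R$ is generated in degree 1, that element is killed by $R_{md/2}$ as well. The socle degree of $R$ is $N(d-2) = md$, so Macaulay's theorem says that the pairing
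\[ R_{md/2} \times R_{md/2} \to R_{md} \]
is perfect. Hence $u'' = 0$.
\end{proof}

\section{Cubic and Gushel--Mukai 4-folds}

Let $X$ be a cubic 4-fold or Gushel--Mukai 4-fold. In both cases $\A_X$ is the orthogonal to an exceptional collection, and $HH_2(\A_X) = H^{3,1}(X)$ is one-dimensional and primitive. Now the class $\xi \cap \sigma$ need not lead to a contradiction. Instead we use it to find an isotropic vector in $K_0(\A_X)$, and then appeal to the following consequence of the theory of moduli spaces in $\A_X$.

\begin{lem} \label{moduli}
Let $w \in K_0(\A_X)$ satisfy $\chi(w,w) = 0$, and suppose that $\chi(w',w) = t \ne 0$ for some $w' \in K_0(\A_X)$. Then $\A_X \simeq \Db(S,\alpha)$ for a K3 surface $S$ and a class $\alpha \in \Br(S)$ with $t\alpha = 0$.
\end{lem}
\begin{proof}
In the Mukai lattice of $\A_X$, the class $w$ is a non-zero multiple of a primitive Hodge class $w_0$ of square zero. For a generic stability condition, the moduli space $S$ of stable objects of class $w_0$ is a projective K3 surface. The twisted universal object gives an equivalence $\Db(S,\alpha) \simeq \A_X$ that takes skyscraper sheaves to objects of class $w_0$. This is \cite[Prop.~33.1]{blmnps} and its proof for cubics, and \cite[Thm.~1.9]{ppz} and its proof for Gushel--Mukai 4-folds.

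Under this equivalence, $w'$ becomes the class of an $\alpha$-twisted complex of rank $\chi(w',w_0)$, which divides $t$. Taking the determinant of the complex shows that its rank kills $\alpha$.
\end{proof}

\begin{againKthree}
Let $X$ be a smooth cubic 4-fold or Gushel--Mukai 4-fold.
\begin{enumerate}
\item $\gdim(\A_X) \ge 2$, with equality if and only if $\A_X \simeq \Db(S)$ for a K3 surface $S$.
\item $\gdim(\A_X) \le 3$ if and only if $\A_X \simeq \Db(S,\alpha)$ for a K3 surface $S$ and a class $\alpha \in \Br(S)$ with $2\alpha = 0$.
\item In all other cases $\gdim(\A_X) = 4$.
\end{enumerate}
\end{againKthree}

\begin{proof}
Let $\sigma$ span $H^{3,1}(X)$. The Hodge--Riemann relations give
\begin{equation} \label{sign}
\langle \bar\sigma, \sigma \rangle = \int_X \bar\sigma \cup \sigma < 0.
\end{equation}
By Lemma \ref{isometry} we have $2 \le \gdim(\A_X) \le 4$, so (c) follows from (b).

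Suppose that $\Phi$ embeds $\A_X$ into $\Db(Y)$, where $\dim(Y) = 2$ or 3. Let $W = \Phi_* HH_*(\A_X)$, which is a subspace of $H^*(Y,\C)$ defined over $\Q$. In the notation of Proposition \ref{key}, $W$ contains the non-zero class
\begin{equation} \label{class_u}
\Phi_*(\xi \cap \sigma) = \bar\sigma_0 \cup \sigma_0 + \bar\sigma_0 \cup \sigma_1 \in H^4(Y,\C) \oplus H^6(Y,\C).
\end{equation}

Let $\Psi$ and $\Psi'$ be the right and left adjoints of $\Phi|_{\A_X}$. If a class $w \in K_0(Y)$ has $v(w) \in W$, then $v(\Phi \Psi w) = v(w)$. So for all $F \in \Db(Y)$ we have
\begin{equation} \label{transfer}
\chi(\Psi w, \Psi w) = \chi(w,w) \qquad\text{and}\qquad \chi(\Psi' F, \Psi w) = \chi(F,w).
\end{equation}

(a) If $Y$ is a surface, then \eqref{class_u} is a non-zero multiple of the class of a point $y$. So we can take $w = [\cO_y]$, which has $\chi(w,w) = 0$ and $\chi(\cO_Y, w) = 1$. By \eqref{transfer} and Lemma \ref{moduli}, $\A_X$ is the derived category of an untwisted K3 surface. The converse is clear. \medskip

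(b) Suppose that $Y$ is a 3-fold. First we argue that it is uniruled. Computing the pairing on $Y$, we have
\[ \langle \bar\sigma, \sigma \rangle = \frac12 \int_Y K_Y \cup \sigma_0 \cup \bar\sigma_0 + \int_Y (\bar\sigma_1 \cup \sigma_0 - \bar\sigma_0 \cup \sigma_1). \]
The first integral is real and the second is purely imaginary, so \eqref{sign} gives
\[ \int_Y K_Y \cup \sigma_0 \cup \bar\sigma_0 < 0. \]
On the other hand, $\sigma_0$ is a holomorphic 2-form, so $\int_D \sigma_0 \wedge \bar\sigma_0 \ge 0$ for every effective divisor $D$. Thus $K_Y$ is not pseudo-effective, and $Y$ is uniruled by \cite{bdpp}.

Pullback along a blow-up is fully faithful, so we may replace $Y$ by a blow-up and assume that its maximal rationally connected fibration is a morphism $f\colon Y \to B$, with $B$ smooth and $\dim(B) \le 2$. Because the general fiber is rationally connected, every holomorphic form on $Y$ is pulled back from $B$. Since $\sigma_0 \ne 0$, we see that $B$ is a surface. So the general fiber is a curve $\ell \cong \PP^1$ with $K_Y \cdot \ell = -2$, and $\bar\sigma_0 \cup \sigma_0$ is a multiple of $[\ell]$.

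Now \eqref{class_u} shows that $W$ has non-zero intersection with the span of $v(\cO_\ell(-1))$ and $v(\cO_y)$. Both spaces are defined over $\Q$, so there are coprime integers $a$ and $b$ such that
\[ w = a[\cO_\ell(-1)] + b[\cO_y] \]
has $v(w) \in W$. We compute
\[ \chi(w,w) = 0, \qquad \chi(\cO_Y, w) = b, \qquad \chi(\omega_Y, w) = 2a+b. \]
The greatest common divisor of $b$ and $2a+b$ divides 2. So \eqref{transfer} and Lemma \ref{moduli} give $\A_X \simeq \Db(S,\alpha)$ with $2\alpha = 0$.

Conversely, suppose that $\A_X \simeq \Db(S,\alpha)$ with $2\alpha = 0$. By de Jong's period-index theorem \cite{dejong}, $\alpha$ is the class of an \'etale $\PP^1$ bundle $Y \to S$. By Bernardara's theorem \cite{bernardara}, $\Db(S,\alpha)$ is a semi-orthogonal component of $\Db(Y)$. Hence $\gdim(\A_X) \le 3$.
\end{proof}

\end{document}
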